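\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}

\title{Monotone paths of length $n/(\log n)^{3/2+o(1)}$\\ in edge-ordered complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An adversary orders the edges of $K_n$. How many vertices can a path visit if it must traverse its edges in increasing order? Chv\'atal and Koml\'os raised this problem in 1971. The best published lower bound, due to Buci\'c, Kwan, Pokrovskiy, Sudakov, Tran and Wagner, is $n/2^{O(\sqrt{\log n\log\log n})}$. We prove that there is always such a path of length $n/(\log n)^{3/2+o(1)}$. The proof speeds up a random increasing trail one dyadic scale at a time, and limits its self-intersections by revealing a little information about it at each scale.
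\end{abstract}

\section{Introduction}

Let $G$ be a graph whose edges are totally ordered. A path in $G$ is \emph{increasing} if its edges appear along it in increasing order, and \emph{monotone} if it is increasing in one of its two directions. The \emph{altitude} $f(G)$ is the greatest length of a monotone path that can be found under every ordering.

Chv\'atal and Koml\'os~\cite{CK} asked in 1971 for the altitude of $K_n$. If vertices may be repeated then the answer is known: Graham and Kleitman~\cite{GK} showed that there is always an increasing trail with $n-1$ edges. The difficulty is to make such a trail avoid itself. For paths, Graham and Kleitman obtained $\Omega(\sqrt n)\le f(K_n)\le 3n/4$. The best published upper bound is $(1/2+o(1))n$, by Calderbank, Chung and Sturtevant~\cite{CCS}. The lower bound stood until Milans~\cite{Mil} introduced height tables and raised it to $\Omega((n/\log n)^{2/3})$. Buci\'c, Kwan, Pokrovskiy, Sudakov, Tran and Wagner~\cite{BKPSTW} then proved that $f(K_n)\ge n/2^{O(\sqrt{\log n\log\log n})}$. We reduce the loss to a power of $\log n$ with exponent smaller than two.

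\begin{theorem}\label{thm:complete}
Every edge-ordering of $K_n$ contains a monotone path of length $n/(\log n)^{3/2+o(1)}$.
\end{theorem}

The only property of $K_n$ that we use is regularity, and Theorem~\ref{thm:complete} is the case $d=n-1$ of the following result.

\begin{theorem}\label{thm:regular}
If $G$ is a $d$-regular graph on $n$ vertices, then
\[
f(G)=\Omega\left(\frac{d}{(\log n)^{3/2}(\log\log n)^{7/2}}\right).
\]
\end{theorem}

Here is an informal explanation of the exponent. The arguments in~\cite{BKPSTW,Mil} find part of a path, delete its vertices, and skip some edges to get clear of the damage. Suppose the target length is $pn$. Skipping a fraction $\beta$ of the edges at a given dyadic scale reduces the relative damage at that scale to about $p/\beta$. There are about $\log n$ scales, so both $\beta$ and $p/\beta$ should be $O(1/\log n)$. This suggests that $n/\log^2 n$ is the limit of that strategy. In our proof the path gets clear of its past by a random fluctuation of relative size $\beta$, which costs only about $\beta^2$. We can therefore afford $\beta\approx(\log n)^{-1/2}$.

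Altitude has also been studied for hypercubes and random graphs~\cite{DMPRT}. Under a uniformly random ordering, $K_n$ typically has a monotone Hamiltonian path, as conjectured by Lavrov and Loh~\cite{LL} and proved by Martinsson~\cite{Mar}. See~\cite{BKPSTW} for further history.

\medskip
\noindent\textbf{Structure of the paper and the proof:}
Section~\ref{sec:small} contains a crude auxiliary bound, which we use only for graphs of degree $(\log n)^{O(1)}$.

In Section~\ref{sec:networks} we introduce \emph{networks}. These describe Markovian random increasing trails, and can be viewed as a randomised form of the pedestrian proof of the Graham--Kleitman theorem (see~\cite{LL}). We study two operations on them: making the trail move twice as often, and conditioning on partial information about it. Our use of conditioning to remove correlations is modelled on the pinning lemma of Montanari~\cite{Mon} and Raghavendra and Tan~\cite{RT}; see also~\cite{EM}.

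In Section~\ref{sec:sparse} we alternate these operations about $\log d$ times. The outcome is a random trail with $d/(\log n)^{O(1)}$ edges which passes only $(\log n)^{3/2+o(1)}$ times by a typical vertex next to it. Colour coding~\cite{AYZ} helps us to turn it into a path. In Section~\ref{sec:long} we insert long detours into this path. There we borrow the planting argument used by Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ} to prove the spread lemma. Section~\ref{sec:remarks} has some closing comments.

\medskip
\noindent\textbf{Notation:}
Logarithms are natural, $n$ is sufficiently large, $x_+=\max\{x,0\}$, and $\|\cdot\|$ is the Euclidean norm. We write $\KL$ for relative entropy and $I(\cdot\,;\cdot)$ for mutual information. We use Pinsker's inequality and the inequality
\begin{equation}\label{eq:hell}
t\log(t/t')-t+t'\ge(\sqrt t-\sqrt{t'})^2,
\end{equation}
which implies $\KL(\pi\|\pi')\ge\|\sqrt\pi-\sqrt{\pi'}\|^2$. Terms of weight zero are omitted from all sums.

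\section{A lemma for small scales}\label{sec:small}

We will need to find paths in subgraphs that have polylogarithmic degree but may have very many vertices. The bounds of~\cite{BKPSTW} lose too much in this range, so we prove a substitute. The proof uses a smoothed version of Milans' height table, with a level-set iteration in the style of De Giorgi.

\begin{lemma}\label{lem:small}
If a graph has sufficiently large average degree $h$, then its altitude is at least $h/(\log h)^{O(1)}$.
\end{lemma}

\begin{proof}
Fix an edge-ordering. Put $r=\lceil\log_2h\rceil$, $\mu(v)=\lceil\deg(v)/h\rceil$ and $A(x)=\min\{2,(1+x/2)_+\}$. Give each non-isolated vertex $v$ registers $z_0(v),\dots,z_r(v)$, initially zero. The register $z_0(v)$ has \emph{mass} $\mu(v)$, and the others have mass $\mu(v)/r$. For a vertex set $S$, the \emph{$S$-process} takes the edges $uv$ in increasing order and does the following.
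\begin{enumerate}[label=(\arabic*)]
\item If $u,v\notin S$, it adds $A(z_0(v)-z_0(u))/\mu(u)$ to $z_0(u)$, and simultaneously does the same with $u$ and $v$ exchanged.
\item In all cases, at each $x\in\{u,v\}$ it simultaneously replaces $z_j$ by $z_j+\alpha_j(z_0-z_j)$ for $j\ge1$, and $z_0$ by $z_0+r^{-1}\sum_j\alpha_j(z_j-z_0)$. Here $\alpha_j=2^{-j}/\mu(x)$.
\end{enumerate}
Step (1) increases the mass-weighted sum of the registers by $2$, and step (2) preserves it. The total mass is at most four times the number of vertices. So in the $\emptyset$-process some $z_0(v)$ reaches $h/4$. It now suffices to prove the following statement, since repeated application builds an increasing path backwards.

\emph{Suppose $v\notin S$ and $z_0(v)\ge t\ge2$ at some moment of the $S$-process. Then there is an edge $uv$, processed by that moment, such that $u\notin S$ and in the $(S\cup\{v\})$-process $z_0(u)\ge t-O(r^3)$ just before $uv$ is processed.}

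The largest register at $v$ grows only in step (1), and by at most $2/\mu(v)$ each time. Hence at least $\mu(v)$ edges $uv$ have raised $z_0(v)$ to a value above $t-2$. Just before each of them, $z_0(u)>t-6$ in the $S$-process.

For $u\notin S\cup\{v\}$, let $D_j(u)$ be the value of $z_j(u)$ in the $S$-process minus its value in the $(S\cup\{v\})$-process. Step (2) acts on these differences by the same linear rule. At an edge missing $S\cup\{v\}$, step (1) averages the two values of $D_0$ in a mass-preserving way, because $A$ is nondecreasing and $\frac12$-Lipschitz and $A(x)+A(-x)=2$. At an edge $uv$ it increases $D_0(u)$ by an amount in $[0,2/\mu(u)]$. Call the resulting value $D_u$. We must show that fewer than $\mu(v)$ neighbours of $v$ have $D_u$ above some bound of order $r^3$.

Fix $x\ge0$, and let $y_j=(D_j-x)_+$ and $\sigma(x)=\sum_u(D_u-x)_+$. Consider the mass-weighted sum of all the $y_j^2$. Step (1) increases it only at edges containing $v$, and by at most $4\sigma(x)$ in total. By convexity, step (2) at a vertex decreases it by at least $(2r)^{-1}\sum_j2^{-j}(y_0-y_j)^2$. Let $\Delta_j(u)$ be the sum of $2^{-j}(y_0-y_j)^2$ over all applications of (2) at $u$. Then $\sum_{u,j}\Delta_j(u)\le8r\sigma(x)$.

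Fix $u$, and let $Y_j$ be the largest value of $y_j(u)$ at the start of an application of (2). During $2^j\mu(u)$ consecutive applications, $y_j$ increases by at most $\sum\alpha_j|y_0-y_j|\le\sqrt{\Delta_j}$. Also, at one of these applications we have $(y_0-y_j)^2+(y_0-y_{j+1})^2\le\Delta_j+2\Delta_{j+1}$. Since $y_j$ starts at zero and $2^r\mu(u)\ge\deg(u)$, we obtain
\[
Y_0\le Y_1+\sqrt{2\Delta_1},\qquad Y_j\le Y_{j+1}+O\big(\sqrt{\Delta_j+\Delta_{j+1}}\big)\quad(1\le j<r),\qquad Y_r\le\sqrt{\Delta_r}.
\]
So $Y_0^2=O(r\sum_j\Delta_j)$, and therefore $\sum_u(D_u-x)_+^2\le Cr^2\sigma(x)$ for an absolute constant $C$. By Cauchy--Schwarz this gives $\sigma(0)\le Cr^2\deg(v)$. As $(y-a)_+\le y^2/(4a)$, it also gives $\sigma(x+Cr^2)\le\sigma(x)/4$. Thus $\sigma(x)<\mu(v)$ for some $x=O(r^3)$, and fewer than $\mu(v)$ neighbours have $D_u\ge x+1$.
\end{proof}

\section{Networks}\label{sec:networks}

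From now on $G$ is a $d$-regular graph on $n$ vertices with edges $e_1<\dots<e_m$. We set
\[
k=\log n,\quad K=k(\log k)^2,\quad\Lambda=k^{3/2}(\log k)^{7/2},\quad\ell=\lceil200\log k\rceil,\quad\eta=k^{-100},\quad\eps=\eta^{C_0},
\]
where $C_0$ is a large absolute constant, chosen in the proof of Lemma~\ref{lem:info}. Our goal is an increasing path of length $\Omega(d/\Lambda)$.

\begin{definition}
A \emph{network of rate $\rho\in(0,1]$} is a finite acyclic digraph, with a unit flow $q$ from a source to a sink, and with the following structure.
\begin{enumerate}[label=(\roman*)]
\item Every other node has a \emph{position} $(v,t)\in V(G)\times\{0,\dots,m\}$. The arcs out of a node at $(v,t)$ either all lead to nodes at $(v,t)$, or all lead to time $t+1$ (to the sink, if $t=m$). In the second case, if $e_{t+1}=vu$ then the node \emph{faces} $u$, and its arcs may lead to $(v,t+1)$ or to $(u,t+1)$. If $v\notin e_{t+1}$, they lead to $(v,t+1)$. An arc from $(v,t)$ to $(u,t+1)$ is a \emph{turn}, which \emph{leaves} $v$ and \emph{enters} $u$.
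\item Every arc is \emph{straight}, a \emph{swap} or a \emph{transfer}. Straight arcs are not turns. They partition the nodes into directed paths, called \emph{lines}. Arcs at the source or sink are transfers.
\item Each swap belongs to a \emph{switch}. A switch for the edge $e_{t+1}=uv$ consists of nodes $x,y,x',y'$ at $(u,t),(v,t),(u,t+1),(v,t+1)$, straight arcs $xx',yy'$ and swaps $xy',yx'$. No other arcs leave $x,y$ or enter $x',y'$. We always denote the flows on these four arcs by $a,b,s,s'$ respectively, and we require that $ss'=\rho^2ab$.
\item Every node has an integer \emph{index}, which is zero at the source. Transfers raise it by one, and all other arcs preserve it.
\end{enumerate}
\end{definition}

Write $q(x)$ for the flow through a node $x$. An arc $\alpha$ from $x$ to $x'$ has \emph{forward probability} $p(\alpha)=q(\alpha)/q(x)$ and \emph{backward probability} $\bar p(\alpha)=q(\alpha)/q(x')$. The \emph{route} of the network is the Markov chain from source to sink with these probabilities. Its turns form an increasing trail in $G$. A \emph{collision} is a turn leaving some vertex together with a later turn entering that vertex. The trail is a path exactly when it has no collision. Note that between two consecutive turns, the route faces each vertex at most once.

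Let $\xi_v$ be the number of nodes on the route that face $v$, and call $\sum_v\xi_v$ the \emph{duration} of the route. We use the same notions for parts of a route. Put $X=\E\xi$, and define the \emph{variance} of the network to be $\E\|\xi-X\|^2$. Let $w$ be the index of the sink.

We will track three sums. Let $\phi(a,b)=ab/(a+b)$, and let $\psi(t)=t\log(t/\eps)-t+\eps$ for $t\ge\eps$ and $\psi(t)=0$ otherwise. Define
\[
B=\sum_{\text{switches}}\phi(a,b),\qquad Q=\sum_{\text{switches}}\frac{(s-s')^2}{s+s'},\qquad S=\sum_{\text{swaps }\alpha}q(\alpha)\left(\frac{\psi(p(\alpha))}{p(\alpha)}+\frac{\psi(\bar p(\alpha))}{\bar p(\alpha)}\right).
\]
Roughly, $B$ counts the edges at which the route is free to turn, $Q$ measures its drift, and $S$ detects turns that are too predictable.

\subsection{Conditioning and doubling}

We reveal information $Y$ about the route $P$ in two ways. Each produces a random network whose route has the conditional law of $P$ given $Y$. The \emph{cost} of the operation is $I(Y;P)$.

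\emph{Observing.} Suppose that for each $y$, the likelihood $\PP(Y=y\mid P)$ is a product of factors depending on the individual transfers of $P$. Given $Y$, the route is again Markov, so we obtain a new flow on the same digraph.

\emph{Recording.} Declare some arcs outside the switches to be new transfers. Put symbols on all transfers, using disjoint alphabets for old and new ones. Unless stated otherwise the old ones are all blank. Let $Y$ be the word read along $P$. Given $Y=y$, create a node $(x,c)$ of index $c$ whenever the old index of $x$ equals the number of old symbols among the first $c$ letters of $y$. Arcs without a symbol lift to arcs preserving $c$. An arc with a symbol lifts to an arc from index $c$ to index $c+1$ if that symbol is $y_{c+1}$. Suppose the new transfers have total flow $\beta$ and use $M$ symbols. By specifying their number, places and values, we see that they contribute at most
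\begin{equation}\label{eq:word}
\beta\log M+2\beta\log\big(e(w+\beta)/\beta\big)
\end{equation}
to the cost. This expression is concave in $(\beta,w)$.

In both cases the conditional law is a product of arc weights, and the weights inside switches are the old forward probabilities. The new flow on an arc is its weight times a function of its tail times a function of its head. So the rate does not change.

To \emph{mark} a facing node $x$ with probability $t$, we insert a new node just before $x$, which takes over its incoming arcs. We join it to $x$ by a straight arc of probability $1-t$ and a \emph{marker} of probability $t$. The markers are then recorded as new transfers.

\begin{lemma}\label{lem:cost}
After an operation of cost $I$, the new values of $B,Q,S$ satisfy
\[
\E B'\ge B-O(I/\rho),\qquad\E Q'\le Q+O(I),\qquad\E S'\le S+2I.
\]
\end{lemma}

\begin{proof}
For a node or arc $z$, let $\pi_z$ be the law of the pair consisting of $Y$ and the new index at $z$, given that $P$ uses $z$. For arcs we take the index at the tail. The chain rule gives
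\[
I=\sum_\alpha q(\alpha)\KL(\pi_\alpha\|\pi_{\operatorname{tail}(\alpha)}),
\]
and the same holds with heads in place of tails. The term for $\alpha$ is the expected increase in $q(\operatorname{tail}(\alpha))\,p(\alpha)\log p(\alpha)$, summed over the lifts of $\alpha$. Since $t\log t-\psi(t)$ is convex, the bound on $S'$ follows.

Fix a switch, and let $I_*$ be the contribution of its arcs to the two sums. The numbers $I_*$ add up to at most $2I$. Write $\Delta(\alpha,\alpha')=\|\sqrt{\pi_\alpha}-\sqrt{\pi_{\alpha'}}\|^2$. A swap $\alpha$ and a straight arc $\alpha'$ of the switch share a tail or a head, so $\min\{q(\alpha),q(\alpha')\}\Delta(\alpha,\alpha')\le2I_*$. We have $\max\{s,s'\}\ge\rho\min\{a,b\}$ and $\min\{s,s'\}\le\max\{a,b\}$. By the triangle inequality,
\[
\min\{a,b\}\Delta(xx',yy')\le8I_*/\rho,\qquad\min\{s,s'\}\Delta(xy',yx')\le8I_*.
\]
For probability vectors $\pi,\pi'$ and $t=a/(a+b)$, we have
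\[
\phi(a,b)-\sum_z\phi(a\pi(z),b\pi'(z))=\phi(a,b)\sum_z\frac{t(1-t)(\pi(z)-\pi'(z))^2}{t\pi(z)+(1-t)\pi'(z)}\le2\min\{a,b\}\|\sqrt\pi-\sqrt{\pi'}\|^2.
\]
This gives the bound on $B'$. Applied to $s,s'$, it also gives the bound on $Q'$, because $Q=\sum(s+s'-4\phi(s,s'))$.
\end{proof}

To \emph{double} a network of rate $\rho\le1/2$, we replace $a,b,s,s'$ in each switch by $a-\delta,b-\delta,s+\delta,s'+\delta$, where $\delta\in[0,\min\{a,b\}]$ is chosen to make the rate $2\rho$. Each of the four flows changes by a factor of at most $4$, so
\begin{equation}\label{eq:delta}
\delta\le\tfrac34\min\{a,b\},\qquad\delta\le3\min\{s,s'\}\le3\rho\sqrt{ab}.
\end{equation}
Doubling preserves the flow through every node, and hence $X$. It does not increase $Q$.

\begin{lemma}\label{lem:double}
For any function $c$ on the nodes, doubling preserves the mean of $\sum_{x\in P}c(x)$ and multiplies its variance by $O(1)$.
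\end{lemma}

\begin{proof}
Let $\Pi$ be the transition operator, and let $g=c+\Pi g$ be the expected sum from a node onwards. The variance equals $\cD(g)$, where $\cD(g)=\sum_xq(x)\big(\Pi(g^2)-(\Pi g)^2\big)(x)$. We use primes for the doubled network. Since $\Pi'\le4\Pi$, we have $\cD'\le4\cD$. So it suffices to show that $e=g'-g$ satisfies $\cD'(e)=O(\cD(g))$.

For a switch put $\gamma=g(y')-g(x')$ and $\zeta=e(y')-e(x')$. The function $e-\Pi'e=(\Pi'-\Pi)g$ equals $\delta\gamma/q(x)$ at $x$ and $-\delta\gamma/q(y)$ at $y$. It vanishes at nodes that are not tails of switches. Also $|\Pi'e(x)-\Pi'e(y)|\le|\zeta|$, and $e$ vanishes at the sink. Therefore
\[
\cD'(e)\le\sum_xq(x)\big(e^2-(\Pi'e)^2\big)(x)\le\sum_{\text{switches}}\big(2\delta\gamma^2+2\delta|\gamma\zeta|\big).
\]
By \eqref{eq:delta} we have $\cD(g)\ge\sum\phi(a,s)\gamma^2\ge\frac16\sum\delta\gamma^2$, and likewise $\cD'(e)\ge\frac16\sum\delta\zeta^2$. So $\cD'(e)\le12\cD(g)+12\sqrt{\cD(g)\cD'(e)}$, as required.
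\end{proof}

\subsection{Correlations at short and long range}

The next two lemmas will bound the variance of a network. The first says that a stretch of the route with about $K$ turns typically faces a given nearby vertex only about $\sqrt K$ times.

\begin{lemma}\label{lem:short}
Suppose the route has expected duration $D$, and $N$ turns in expectation. Cut it before each facing node independently with probability $1/T$, and let $A$ be the expected sum of $\|\xi\|^2$ over the resulting parts. Then
\[
A=O\Big(D+Tw+T\sqrt{NQ}+\sqrt{TND\log(2+A/D)}\Big).
\]
\end{lemma}

\begin{proof}
Given that the route visits $x$, let $h_v(x)$ be the expected number of nodes facing $v$ since the last cut, up to and including $x$. Then $\sum_vh_v(x)\le T$, and
\[
A/2\le\sum_v\sum_{x\text{ faces }v}q(x)h_v(x)\le A.
\]
Also $h_v(x)\le h_v^-(x)+\one_{x\text{ faces }v}$, where $h_v^-(x)$ is the flow-weighted average of $h_v$ over the tails of the arcs entering $x$. Put $r_v=\sqrt{1+h_v}$.

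Let $\Psi(h)=(1+h)\log(1+h)$, and consider the Jensen gaps of $\Psi$ in these averages, weighted by $q(x)$. Their sum telescopes, and it is at most
\[
\sum_xq(x)\big(\Psi(h_v(x))-\Psi(h_v^-(x))\big)\le\sum_{x\text{ faces }v}q(x)\big(1+\log(1+h_v(x))\big).
\]
By \eqref{eq:hell}, the gap at the head of the larger straight arc of a switch is at least $\frac12\min\{s,s'\}(r_v(x)-r_v(y))^2$. Summing over $v$ and using the concavity of the logarithm, we get
\begin{equation}\label{eq:diss}
\sum_{\text{switches}}\min\{s,s'\}\|r(x)-r(y)\|^2=O\big(D\log(2+A/D)\big).
\end{equation}

Now let $F(h)=(\sqrt{1+h}-1)^2$. This function is convex, increasing and $1$-Lipschitz, and $(h-1)/2\le F(h)\le h$. A line has at most one node facing $v$. We bound the value of $qF(h_v)$ at that node by adding up its increases along the line. These come from nodes facing $v$, from incoming transfers, and from switches. Hence
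\[
\sum_{x\text{ faces }v}q(x)F(h_v(x))\le X_v+\sum_{\text{transfers }\alpha}q(\alpha)h_v(\operatorname{tail}(\alpha))+2\sum_{\text{switches}}\big|sF(h_v(x))-s'F(h_v(y))\big|.
\]
Sum this over $v$. The first two terms give at most $D+Tw$. For a switch, the sum of the absolute values is at most $T|s-s'|+2\sqrt T\min\{s,s'\}\|r(x)-r(y)\|$. The lemma follows from Cauchy--Schwarz and \eqref{eq:diss}.
\end{proof}

Correlations at longer range can be removed by an observation. The cost is paid for by a drop in the entropy $H=\sum_{x\text{ facing}}q(x)\log(1/q(x))$. Let $Z_1,Z_2,\dots$ be the transfers used by the route at some fixed increasing sequence of indices. They cut the route into \emph{blocks}. Given a positive integer $T$, call the block between $Z_i$ and $Z_{i+1}$ \emph{long} if its duration is less than $T$ with probability at most $\eta^3$.

\begin{lemma}\label{lem:decor}
Suppose the network has $n^{O(1)}$ arcs. Then there is an observation of cost at most $4(H-\E H')/T$ with the following property. In the resulting network, $I(Z_i;Z_{i+\ell})\le\eta$ whenever the $\ell$ blocks between $Z_i$ and $Z_{i+\ell}$ are long.
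\end{lemma}

\begin{proof}
Suppose the property fails for $i$. The numbers $I_j=I(Z_j;Z_{i+\ell})$, for $i\le j\le i+\ell$, are nondecreasing and lie between $\eta$ and $O(k)$. By the choice of $\ell$, there is $j<i+\ell$ with $I_{j+1}\le2I_j$. Let $Y$ be a fresh sample from the law of $Z_{i+\ell}$ given $Z_{j+1}$. Observing $Y$ costs $I_{j+1}$.

Let $\kappa(x)$ be the relative entropy of the law of $Y$ given $x\in P$, with respect to the law of $Y$. By Bayes' rule, the expected drop in $H$ is $\sum_{x\text{ facing}}q(x)\kappa(x)$. Along the route up to $Z_{j+1}$, the values of $\kappa$ form a nonnegative submartingale whose mean at $Z_j$ is $I_j$. Its value at $Z_{j+1}$ is at most $\log(1/q(Z_{j+1}))$, which has second moment $O(k^2)$. For each $t\le T$, stop at the $t$-th facing node after $Z_j$, or at $Z_{j+1}$ if that comes first. Since the block is long, this $t$-th node contributes at least $I_j-O(k\eta^{3/2})\ge I_j/2$ to the drop. So the drop is at least $TI_j/2\ge TI_{j+1}/4$.

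Repeat this while the property fails. Each step lowers $H$ by at least $\eta/2$ in expectation, so the process stops almost surely. The whole sequence of outcomes is a single observation, and the costs add.
\end{proof}

\section{Building a sparse path}\label{sec:sparse}

If $d<\eps^{-4}=k^{O(1)}$ then Theorem~\ref{thm:regular} follows from Lemma~\ref{lem:small}, so assume that $d\ge\eps^{-4}$. Let $\rho_j=2^j/d$, and let $J\le2k$ be the largest integer with $\rho_J\le\eps^3$. Put $L_j=k^3$ for $j<J$, and $L_J=k^{5/4}$.

The initial network $\cM_0$ has one node at each position, carrying flow $1/n$, and one switch of rate $\rho_0$ for each edge. Its only transfers are at the source and sink. The expected duration is $d$. After each turn the route has probability at least $1/e$ of never turning again. It follows that $\E\|\xi\|^2=O(d)$, that the duration has second moment $O(d^2)$, and that there are $O(1/d)$ collisions in expectation.

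To keep track of rare bad events, we call part of the flow on each turn \emph{clean}. When a route uses the turn, it is declared clean with the corresponding probability, independently of everything else. Otherwise it is \emph{dirty}. Conditioning preserves these probabilities. In $\cM_0$ all turns are clean.

Stage $j$, for $0\le j\le J$, begins with a network $\cM_j$ of rate $\rho_j$. We sample a fresh route $P_j$ of it and reveal the following information. At stage $J$ we perform only the first step.

\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item Mark each facing node $x$ with probability $(\rho_j+p(x))/L_j$, where $p(x)$ is the probability of turning at $x$. The symbol of a marker is its own name. The markers used by $P_j$ are called \emph{pins}, and they carry flow $1$ from now on. The pins found so far cut the network into \emph{windows}, in which the route behaves independently.
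\item Mark each facing node with probability $1/T$, where $T=\lceil K/\rho_j\rceil$, using a single symbol. Call these markers \emph{ticks}. Apply Lemma~\ref{lem:decor}, taking $Z_1,Z_2,\dots$ to be every $\ell$-th tick.
\item Choose a fresh uniformly random colouring of $V(G)$ with $\lceil1/\eta\rceil$ colours. For every transfer that is a turn, record the colours of the vertices it leaves and enters, and whether it is clean. Call a swap \emph{steep} if its forward or backward probability is at least $\sqrt\eps$. As long as the expected total flow on steep swaps is at least $\eta2^j$, perform the following round. \emph{Dissolve} every switch that contains a steep swap: it ceases to be a switch, and each of its swaps is replaced by two parallel arcs, one clean and one dirty. Record these arcs as new transfers, with symbols as before.
\end{enumerate}

Here and below, expectations are over all the randomness so far. Each round in Step 3 converts at least $\eta2^j$ of the expected flow on swaps, so there are finitely many rounds. Call the resulting network $\cN_j$. A window of $\cN_j$ is \emph{spoilt} if its recorded symbols show a clean turn leaving a vertex of some colour, followed by a clean turn entering a vertex of that colour.

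For $j<J$, we let $\cM_{j+1}$ be the doubling of $\cN_j$, with clean flow defined as follows. In spoilt windows and on steep swaps of $\cN_j$, the clean flow becomes zero. Any other swap, in a switch for an edge $uv$, gains $\min\{\delta,\rho_j\min\{a,b\}/\eta\}$ of clean flow if $X_u,X_v\le\eta^{-3}$. Nothing else changes. In particular,
\begin{equation}\label{eq:gain}
\text{the turns at any one vertex gain at most $2\rho_j/\eta^4$ of clean flow.}
\end{equation}

We note some basic properties. Recording does not increase the largest number of nodes with a common index, and we mark only $O(k)$ times. So all our networks have $n^{O(1)}$ arcs. A facing node is determined by its position and index. The expected duration is always $d$. By \eqref{eq:delta}, $P_j$ has at most $3\cdot2^j$ turns in expectation, and so $\E w=O(2^j)$ during stage $j$.

The expected number of windows at stage $j$ is $O(1+2^j/L_j)$. For such a window $W$, let $|W|$ be one plus the number of turns and stage-$j$ ticks of $P_j$ in $W$, plus $\rho_j$ times its duration there. At each facing node, the chance of a pin is at least $1/(2L_j)$ times the expected increase in this quantity. So $|W|/L_j$ has an exponential tail, given the route up to the start of $W$. For each fixed $t$, it follows that
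\begin{equation}\label{eq:mom}
\E\sum_W|W|^t=O(k^{3t}2^j).
\end{equation}

\subsection{The total cost and the overlap}

Let $\theta_j2^j$ be the expected total cost of stages $0,\dots,j$.

\begin{lemma}\label{lem:info}
We have $\sum_{j\le J}\theta_j=O(1/\log k)$. During stage $j$ we have $\E Q=O(\theta_j2^j)$ and $\E w=O(1+2^j/K+\theta_j2^j)$. In $\cN_J$ we have $\E B\ge(1-o(1))d/4$.
\end{lemma}

\begin{proof}
Let $\iota_j2^j$ be the expected cost of stage $j$ alone, so that $\sum\theta_j\le2\sum\iota_j$. By \eqref{eq:word}, the pins contribute $O(k/L_j)$ to $\iota_j$, and the ticks contribute $O((\log k)/K)$.

Next we bound the cost of Lemma~\ref{lem:decor}. Define $H_0$ like $H$, but after merging facing nodes that have the same position. Initially $H_0=dk$. It is unchanged by doubling, and its expectation does not increase under conditioning. Let $D_W$ be the mean duration of the window $W$ in the current network, and let $w_W$ be the number of transfers a route makes in it. Then
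\[
0\le H-H_0\le\sum_WD_W\log(1+w_W)\le\sum_WD_W\big(\log(1/\eta)+\sqrt{\eta w_W}\big).
\]
By \eqref{eq:mom} and Cauchy--Schwarz, the right side has expectation $O(d\log k)$. So the expected drops in $H$ over all applications of the lemma add up to $O(dk\log k)$. Since $2^jT\ge Kd$, these applications contribute $O(k(\log k)/K)$ to $\sum\iota_j$.

For Step 3 we use $S$, which is initially zero. Doubling increases the contribution of a swap to $S$ by at most $2\delta\log(1/\eps)$. It does so only if that swap had flow at least $\eps\min\{a,b\}/4$. In that case the other swap had flow at most $4\rho_j^2\max\{a,b\}/\eps$. By \eqref{eq:delta}, doubling $\cN_j$ therefore increases $\E S$ by $O(\eps2^j)$.

Consider a round in which the steep swaps have expected flow $\beta\ge\eta2^j$. Dissolving lowers $\E S$ by at least $\frac13\beta\log(1/\eps)$. The other dissolved swaps have expected flow at most $\rho_j^2d/\sqrt\eps\le\beta$, so by \eqref{eq:word} the round costs $O(\beta\log k)$. Let $\beta_j$ be the sum of $\beta$ over all rounds of stages $0,\dots,j$. As $S\ge0$, Lemma~\ref{lem:cost} gives
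\[
\beta_j=O\big((\theta_j+\eps)2^j/\log(1/\eps)\big).
\]
The whole of Step 3 at stage $j$, including the new colours on old transfers, costs $O(\beta_j\log k)$. If $C_0$ is large, this is at most $(\theta_j+\eps)2^j/10$. Altogether $\sum\iota_j\le O(1/\log k)+\frac1{10}\sum\theta_j$, which proves the first assertion.

The bound on $Q$ follows from Lemma~\ref{lem:cost}. The bound on $w$ follows by counting pins, ticks and dissolved swaps. Finally, $B=(1-o(1))d/4$ initially. Conditioning lowers $\E B$ by $O(d\sum\iota_j)=o(d)$ in total, and doubling lowers it by $O(2^J)=o(d)$. A switch with a steep swap of flow $s$ has $\phi(a,b)\le s/\sqrt\eps$, so dissolving lowers $\E B$ by $O(2^J/\sqrt\eps)=o(d)$.
\end{proof}

\begin{lemma}\label{lem:overlap}
For every $j\le J$ we have $\E\|\xi(P_j)\|^2=O(\Lambda d)$. In particular, $\E\|X\|^2=O(\Lambda d)$ in $\cN_j$.
\end{lemma}

\begin{proof}
Let $V_j$ be the expected variance of $\cN_j$. By Lemma~\ref{lem:double}, $\E\|\xi(P_{j+1})\|^2\le\E\|\xi(P_j)\|^2+O(V_j)$. So it suffices to show that $\sum_{j<J}V_j=O(\Lambda d)$. Step 3 cannot increase the expected variance, so we work with the network at the end of Step 2.

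Let $a_jd$ be the expected sum of $\|\xi\|^2$ over the parts into which the ticks cut $P_j$. Lemmas~\ref{lem:short} and~\ref{lem:info}, with Cauchy--Schwarz and Jensen's inequality, give
\[
a_j=O\Big(K2^{-j}+K\sqrt{\theta_j}+\sqrt{K\log(2+a_j)}\Big).
\]
In particular $\log(2+a_j)=O(\log k)$. Hence
\[
\sum_{j<J}a_j=O\Big(K+K\sqrt{k/\log k}+k\sqrt{K\log k}\Big)=O\big((k\log k)^{3/2}\big).
\]

Cut the route into \emph{pieces} at the pins and at the $Z_i$. The variance is a sum of terms $\E\langle\xi',\xi''\rangle-\langle\E\xi',\E\xi''\rangle$ over pairs of pieces in the same window. Pairs whose blocks are at most $\ell$ apart contribute $O(\ell^2a_jd)$ to $V_j$, by Cauchy--Schwarz.

Consider any other pair, in a window $W$. We have $\langle\xi',\xi''\rangle\le|W|^2/\rho_j$. Truncating this product at $\Gamma=\eta^{-1/4}/\rho_j$ shows that the term is at most $\Gamma t+\E|W|^4/(\rho_j^2\Gamma)$. Here $t$ is the total variation distance between the joint law of the two pieces and the product of their laws. If all full blocks in $W$ are long, then $t\le\sqrt\eta$ by Lemma~\ref{lem:decor} and the Markov property.

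Before conditioning, a tick is followed by $\ell$ more ticks within the next $T$ facing nodes with probability at most $1/\ell!$. So the expected number of full blocks that are not long is $O(\eta^{-3}2^j/\ell!)\le\eta2^j$. A window contains at most $|W|^2$ pairs of pieces. By \eqref{eq:mom} and Cauchy--Schwarz, the distant pairs therefore contribute $O(\eta^{1/4}k^{18}d)=O(d)$. Thus $V_j=O(\ell^2a_jd+d)$, and the lemma follows.
\end{proof}

\subsection{Removing collisions}

Call a collision \emph{clean} if both of its turns are clean.

\begin{lemma}\label{lem:coll}
In expectation, $P_j$ has $O(\eta2^j)$ clean collisions and $O(\eta^{1/3}2^j)$ dirty turns.
\end{lemma}

\begin{proof}
This holds for $j=0$, and we bound the increases from $P_j$ to $P_{j+1}$. Different windows of $\cN_j$ are independent, both before and after doubling. So by \eqref{eq:gain}, the expected number of clean collisions between different windows exceeds that for $P_j$ by $O(2^j\rho_j/\eta^4)=O(\eta2^j)$.

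A clean collision of $P_{j+1}$ inside one window cannot consist of two transfers, since the window would be spoilt. So it involves a swap whose forward and backward probabilities are at most $4\sqrt\eps$. Suppose this swap is the later turn. After leaving a vertex, the route faces it at most once between consecutive turns. The expected number of such collisions in $W$ is therefore $O(\sqrt\eps\,\E M_W^2)$, where $M_W$ is the number of turns of $P_{j+1}$ in $W$. If the swap is the earlier turn, the same holds by reversing time.

In any of our networks, the number of turns in $W$ differs from $\sum_{x\in P\cap W}p(x)$ by a martingale whose variance is at most the expected number of turns. Doubling multiplies $p(x)$ by at most $4$. So Lemma~\ref{lem:double} and \eqref{eq:mom} give $\E\sum_WM_W^2=O(k^62^j)$. The expected number of clean collisions thus increases by $O(\eta2^j)$, which proves the first bound.

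In a spoilt window, $P_j$ either has a clean collision or visits two vertices of the same colour. The colouring is independent of $P_j$ and of the windows, so there are $O(\eta k^62^j)$ spoilt windows in expectation. By \eqref{eq:delta}, \eqref{eq:mom} and Cauchy--Schwarz, their turns carry expected flow $O(\sqrt\eta\,k^62^j)$ after doubling. The steep swaps carry at most $4\eta2^j$. Next, $\delta\le\rho_j\min\{a,b\}/\eta+3\eta\rho_j\max\{a,b\}$, so truncating $\delta$ creates $O(\eta2^j)$ dirty flow. Finally, the vertices with $X_v>\eta^{-3}$ create at most $2\rho_j\eta^2\E\|X\|^2=O(\eta2^j)$ more. The second bound follows.
\end{proof}

\begin{lemma}\label{lem:path}
There is a random increasing path $P^*$ with $O(2^J)$ edges in expectation, and a set of \emph{active} windows of $\cN_J$ in which $P^*$ agrees with $P_J$, such that the following hold for a fresh route $P'$ of $\cN_J$.
\begin{enumerate}[label=(\alph*)]
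\item The expected duration of $P'$ in inactive windows is $o(d)$.
\item In expectation there are $O(\eta2^J)$ collisions between a clean turn of $P'$ in an active window and a turn of $P^*$ outside that window.
\end{enumerate}
\end{lemma}

\begin{proof}
First we compare different stages. Given $\cN_i$, the route $P_i$ is independent of all later routes. By \eqref{eq:gain}, the expected clean flow of a later route exceeds that of $\cN_i$ by an amount totalling $O(\rho_J/\eta^4)=O(\eta)$ at each vertex. Together with Lemma~\ref{lem:coll}, this shows the following. For $i<j$, the expected number of clean collisions between a turn of $P_i$ and a turn of $P_j$ in a different window of $\cN_i$ is $O(\eta2^i)$. The same holds with $P'$ in place of $P_j$, for all $i\le J$.

If $P_0$ has a collision, which has probability $O(1/d)$, let $P^*$ be empty and let no window be active. This contributes $o(d)$ in (a). Otherwise start with $P^*=P_0$, and let all windows of $\cN_0$ be active. For $j=0,\dots,J-1$, say that an active window $W$ of $\cN_j$ \emph{fails} if some turn of $P_{j+1}$ in $W$
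\begin{itemize}
\item is dirty, or
\item belongs to a clean collision of $P_{j+1}$, or
\item forms a clean collision with a turn of some $P_i$, $i\le j$, in a different window of $\cN_i$.
\end{itemize}
In every active window that does not fail, replace $P^*$ by $P_{j+1}$, and declare the windows of $\cN_{j+1}$ inside it active. Both routes pass through the same pins, so $P^*$ remains an increasing trail. By construction it stays clean and has no collision. Property (b) follows from the first paragraph.

The expected number of windows of $\cN_j$ that fail is $O(\eta^{1/3}2^j)$. Given everything up to the end of stage $j+1$, the expected duration of $P'$ in a window of $\cN_j$ is its mean duration in $\cN_{j+1}$. By Jensen's inequality, Lemma~\ref{lem:double} and \eqref{eq:mom}, the squares of these means have expected sum $O(k^62^j/\rho_j^2)$. So the failures at this stage contribute $O(\eta^{1/6}k^3d)$ in (a). Summing over $j$ completes the proof.
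\end{proof}

\section{Finding long increasing paths}\label{sec:long}

Write $\cN=\cN_J$, $\rho=\rho_J$, $L=L_J$ and $\nu=2^J/L$. The expected number of windows is $O(\nu)$. We will find a subgraph of minimum degree $\Omega(1/\rho)$ in each of $\Omega(\nu)$ windows, and reroute $P^*$ along a long path in that subgraph. This requires connections to the two pins from wherever the long path happens to start and end. We obtain them from a random reserve of vertices, in which we plant some routes.

Call a swap \emph{good} if $a/b$ and $s/s'$ both lie in $[1/2,2]$ in its switch. A good swap has flow at most $2\rho\min\{a,b\}$. So the good turns at a vertex $v$ have total flow at most $4\rho X_v$. Also,
\begin{equation}\label{eq:good}
\text{given the previous turns, the next turn is good and enters $v$ with probability at most $2\rho$,}
\end{equation}
and similarly with time reversed.

By Lemma~\ref{lem:info}, $\E Q$ and $\E w$ are $o(2^J)$, and $\E\sum(a-b)^2/(a+b)\le d-4\E B=o(d)$. Hence the turns that are not good have expected flow $o(2^J)$. Since $\sum(s+s')\ge4\rho B$, the good turns have expected flow at least $(1-o(1))2^J$.

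Let $L'=\lceil C_1L\rceil$ for a large constant $C_1$, and let $\lambda=1/100$. Given $\cN$, take $r=\lceil1/\eta\rceil$ independent \emph{samples} in each window $W$. A sample consists of the following.
\begin{itemize}
\item The part $\gamma$ of a fresh route that lies in $W$. Let its turns be $\alpha_1,\dots,\alpha_M$ and its vertices $v_0,\dots,v_M$. Call $\gamma$ \emph{valid} if it is a path, all its turns are clean, and $M\le L'$.
\item A uniformly random $i\in\{1,\dots,L'\}$. The sample is \emph{proper} if $\gamma$ is valid and $i\le M$. In that case $v_{i-1}v_i$ is its \emph{middle edge}, the vertices $v_0,\dots,v_{i-2}$ are \emph{early}, and $v_{i+1},\dots,v_M$ are \emph{late}.
\item A function $\sigma\colon V(G)\to\{-,+\}$, which is $-$ on early vertices, $+$ on late vertices, and uniformly random elsewhere.
\end{itemize}
Let $R(v)$ be the number of samples in which $v$ is early or late, plus an independent Poisson variable of mean $\lambda$. We will use only the first sample of each window; the others serve to hide it. Let $\cF_W$ consist of $\cN$, $P^*$, the set of active windows, $R$, all samples other than the first in $W$, and the following data about that first sample: $i$, $M$, $\sigma$, and whether it is proper.

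For a sequence $h$ of turns, let $p(\alpha\mid h)$ be the probability, given $\cN$ and that $\gamma$ begins with $h$, that the next turn is $\alpha$. The \emph{forward ratio} of a proper first sample is
\[
\PP(\alpha_i\mid\alpha_1\dots\alpha_{i-1},\cF_W)\,\big/\,p(\alpha_i\mid\alpha_1\dots\alpha_{i-1}).
\]
The \emph{backward ratio} is defined in the same way with time reversed. A first sample is \emph{typical} if it is proper, $1<i<M$, the turn $\alpha_i$ is good, and both ratios are at most a constant $C_2$.

\begin{lemma}\label{lem:typical}
If $C_1$ and then $C_2$ are chosen large enough, the expected number of typical first samples is at least $0.9\cdot2^J/L'$.
\end{lemma}

\begin{proof}
Each turn of a valid $\gamma$ is selected by $i$ with probability $1/L'$, so we count turns. For large $C_1$, trails with $M>L'$ contain at most $2^J/100$ turns in expectation. By Lemma~\ref{lem:coll}, the other invalid trails contain $o(2^J)$. First and last turns of windows number $O(\nu)=o(2^J)$. By symmetry, it remains to show that in expectation at most $2^J/100$ turns would have forward ratio above $C_2$.

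Fix $\cN$ and $W$. From $\cF_W$ we can compute $R_1$, which is $R$ minus the contributions of all other samples. Put $\omega(v)=2R_1(v)/\lambda$ if $\sigma(v)=+$, and $\omega(v)=0$ otherwise. This is the likelihood ratio of $(R_1(v),\sigma(v))$ for a late vertex against one that is neither early nor late. With $M$ and $\omega$ held fixed, define
\[
Z(h)=\E\Big[\one_{\{\gamma\text{ is valid with $M$ turns}\}}\prod_{v\text{ entered after }h}\omega(v)\ \Big|\ \gamma\text{ begins with }h\Big].
\]
For $h=\alpha_1\dots\alpha_{i-1}$, the forward ratio equals $Z(h\alpha_i)/\sum_\alpha p(\alpha\mid h)Z(h\alpha)$.

We compare this with a second experiment, in which all of $v_1,\dots,v_M$ are treated as late when $\gamma$ is valid. Let $\tilde\omega$ and $\tilde Z$ be the corresponding functions. Given validity, $M$ and $\tilde\omega$, the ratio of the conditional probability of the $i$-th turn to $p(\alpha_i\mid h)$ is
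\[
t_i=\tilde\omega(v_i)\tilde Z(h\alpha_i)/\tilde Z(h).
\]
These ratios telescope, so $\prod_it_i\le\prod_i\tilde\omega(v_i)/\tilde Z(\emptyset)$. By a change of measure, $\E[\one_{\text{valid}}/\tilde Z(\emptyset)]\le L'+1$, and each $1/t_i$ has conditional mean at most $1$. It follows that
\[
\E\Big[\one_{\text{valid}}\sum_{i\le M}(\log t_i)_+\Big]=O(\E M+\log L').
\]
For a large constant $C$, call $\alpha_i$ \emph{regular} if it is good and $t_i,\tilde\omega(v_i)\le C$. Summing over windows and averaging over $\cN$, we see that valid trails have $O(2^J/\log C)$ irregular turns in expectation.

Given validity, $M$, $\tilde\omega$ and $h$, draw an independent copy $\gamma'$ of $\gamma$. Let $\mathcal A$ be the event that the $i$-th turn of $\gamma'$ is regular and that $\gamma'$ avoids $v_i$. The $i$-th turns of $\gamma$ and $\gamma'$ are equally likely to be irregular. By \eqref{eq:good}, the conditional probability that $\alpha_i$ is regular and enters a vertex of $\gamma'$ is at most $2C\rho(L'+1)=o(1)$. So, apart from $O(2^J/\log C)$ turns in expectation, $\alpha_i$ is regular and $\PP(\mathcal A\mid\gamma,\tilde\omega)\ge1/2$.

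For each $i$, couple $\omega$ and $\tilde\omega$ so that they agree outside $\{v_0,\dots,v_i\}$. For a turn as above, the trails $\gamma'$ satisfying $\mathcal A$ show that $\sum_\alpha p(\alpha\mid h)Z(h\alpha)\ge\tilde Z(h)/(2C)$. On the other hand $Z(h\alpha_i)=\tilde Z(h\alpha_i)\le C\tilde Z(h)$, because $\tilde\omega(v_i)\ge1$. So the forward ratio is at most $2C^2$, and we take $C_2=2C^2$.
\end{proof}

We regard $\cF_W$ as part of the first sample of $W$. Let $\mu_W$ be the conditional law of this sample given $\cN$, $P^*$, the active windows and $R$. The \emph{mass} of a set of samples is the sum over $W$ of its $\mu_W$-measure. The \emph{load} of a vertex is the mass of the typical samples whose middle edge contains it. Two proper samples in different windows \emph{conflict} if a turn of one and a turn of the other form a collision. For a large constant $C_3$, call a typical sample in $W$ \emph{useful} if
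\begin{enumerate}[label=(U\arabic*)]
\item $W$ is active, and no turn of the sample collides with a turn of $P^*$ outside $W$;
\item the ends of its middle edge have $R=0$ and are not on $P^*$;
\item the ends of its middle edge have load at most $C_3\rho\Lambda/L$;
\item the samples that conflict with it have mass at most $\sqrt\eta$.
\end{enumerate}

\begin{lemma}\label{lem:useful}
The useful samples have expected mass $\Omega(\nu)$.
\end{lemma}

\begin{proof}
We bound the expected mass of typical samples that violate each condition. For (U1) it is $o(\nu)$, by Lemma~\ref{lem:path} and because a good turn has forward probability at most $2\rho$.

In (U2), the Poisson variables account for at most $2\lambda\cdot3\cdot2^J/L'$. The vertices of $P^*$ and of the other samples number $O(r2^J)$ in expectation. Given $\cN$, they are independent of the sample in question. By Cauchy--Schwarz and Lemma~\ref{lem:overlap}, they account for $O\big((\rho/L)\sqrt{\Lambda d\cdot r2^J}\big)=O(\nu\sqrt{\Lambda r\rho})=o(\nu)$.

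For (U3), if the first sample of $W$ is proper, let $z_W(v)$ be the sum of $p(\alpha\mid\alpha_1\dots\alpha_{i-1})$ over good turns $\alpha$ entering $v$, plus the time-reversed analogue. Otherwise let $z_W=0$. Put $z=\sum_Wz_W$. By the bounds on the two ratios, the load of $v$ is at most $C_2$ times a conditional expectation of $z(v)$. Given $\cN$, the vectors $z_W$ are independent, and $z(v)$ has mean at most $4\rho X_v/L'$. By \eqref{eq:good} we have $\|z_W\|^2=O(\rho)$. Hence the squares of the loads have expected sum
\[
O(\E\|z\|^2)=O\big(\rho^2\Lambda d/L^2+\rho\nu\big)=O(\nu\rho\Lambda/L).
\]
So (U3) fails for expected mass $O(\nu/C_3)$.

For (U4), let $y^-$ and $y^+$ be the indicator vectors of the vertices that a sample leaves and enters, taken to be zero if it is not proper. The pairs of conflicting samples have total weight at most $\sum_{W<W'}\langle\mu_Wy^-,\mu_{W'}y^+\rangle$. Write $\mu_Wy^\pm=m_W^\pm+e_W^\pm$, where $m_W^\pm$ is the mean given $\cN$. By Lemma~\ref{lem:coll}, the terms $\langle m_W^-,m_{W'}^+\rangle$ contribute $O(\eta2^J)$ in expectation. The mixed terms have mean zero.

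Now $R$ is symmetric in the $r$ samples of a window. So $e_W^\pm$ is a conditional expectation of the average of $y^\pm-m_W^\pm$ over these samples. For any interval $\mathcal I$ of windows, independence and Jensen's inequality therefore give
\[
\E\Big[\Big\|\sum_{W\in\mathcal I}e_W^\pm\Big\|^2\ \Big|\ \cN\Big]\le\frac1r\sum_{W\in\mathcal I}\E[M\mid\cN].
\]
Split the pairs $W<W'$ into products of adjacent dyadic intervals, at $O(k)$ scales. By Cauchy--Schwarz, the terms $\langle e_W^-,e_{W'}^+\rangle$ contribute $O(k2^J/r)$. So (U4) fails for expected mass $O(k\sqrt\eta\,2^J)=o(\nu)$. For large $C_3$, the result now follows from Lemma~\ref{lem:typical}.
\end{proof}

We can now put everything together.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
There are $O(\nu)$ windows in expectation. So by Lemma~\ref{lem:useful} there is a constant $c>0$ and an outcome of $\cN$, $P^*$, the active windows and $R$ for which
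\[
\sum_W\big(\mu_W(\text{useful})-c\big)\ge c\nu.
\]
Fix this outcome, and let $h=\lfloor L/(4C_3\rho\Lambda)\rfloor$. Note that $h\to\infty$.

We process windows one at a time. In each we choose two useful samples and an increasing path of length $h$, which we call a \emph{detour}. We then discard every sample that conflicts with one of the two, or whose middle edge meets the detour. The detour will consist of middle edges of useful samples. So by (U3) and (U4), the useful samples discarded have mass at most $1$. After fewer than $c\nu/2$ steps, there is therefore still an unprocessed window $W$ whose surviving useful samples have measure at least $c$. Fix a value of $\cF_W$ under which they have conditional probability at least $c$.

\begin{claim}
The middle edges of these samples contain a graph of minimum degree $\Omega(1/\rho)$.
\end{claim}

\begin{proof}
Give the ordered pair $(u,v)$ the conditional probability that the sample is useful, survives, and has $(v_{i-1},v_i)=(u,v)$. By typicality and \eqref{eq:good}, this weight is at most
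\[
2C_2\rho\min\{\PP(v_{i-1}=u\mid\cF_W),\ \PP(v_i=v\mid\cF_W)\}.
\]
Repeatedly delete all pairs $(u,\cdot)$ if their remaining weight is less than $\frac c4\PP(v_{i-1}=u\mid\cF_W)$, and do likewise for pairs $(\cdot,v)$. This deletes weight at most $c/2$, so some pairs remain. Every vertex in a remaining pair has at least $c/(8C_2\rho)$ partners.
\end{proof}

We have $\log(1/\rho)=O(\log k)$ and $h\le k^{-1/4}/\rho$. So Lemma~\ref{lem:small} gives an increasing path of length $h$ in this graph, and we take it as the detour. Its first and last edges are the middle edges of two surviving samples $\gamma$ and $\gamma'$, both consistent with $\cF_W$. These are our two chosen samples. Replace the part of $P^*$ in $W$ as follows. Follow $\gamma$ up to its vertex $v_{i-1}$, then follow the detour to the vertex $v_i$ of $\gamma'$, and then follow $\gamma'$.

This is an increasing trail between the same pins, and it uses at least $h-2$ edges of the detour. It is a path, because the early vertices of $\gamma$ have $R>0$ and sign $-$, the late vertices of $\gamma'$ have $R>0$ and sign $+$, and the vertices of the detour have $R=0$.

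After $\lfloor c\nu/2\rfloor$ steps we have an increasing trail. A vertex of a detour lies on no other detour. By (U2), it is neither on $P^*$ nor early or late in any chosen sample. A collision at any other vertex would involve turns in different windows. This is ruled out by (U1), by the absence of conflicts, and by the fact that $P^*$ is a path. So we have an increasing path of length at least
\[
\lfloor c\nu/2\rfloor(h-2)=\Omega\left(\frac{\rho d}{L}\cdot\frac{L}{\rho\Lambda}\right)=\Omega(d/\Lambda).\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We have shown that $f(K_n)\ge n/(\log n)^{3/2+o(1)}$. This falls short of determining the order of magnitude of $f(K_n)$, and we have no reason to think that the exponent $3/2$ is optimal. We did not try to optimise the power of $\log\log n$.

The exponent comes from a single trade-off. Revealing information about once every $K$ turns costs roughly a $1/K$ fraction of $B$ at each stage, and it adds roughly $\sqrt K$ to $\E\|\xi\|^2/d$. There are about $\log n$ stages, so we need $K\ge\log n$. To do better in this framework, one could try to use the same fluctuation at many scales, or to recover the loss in $B$ once a fluctuation is no longer needed. We were not able to carry out either plan. Is it true that $f(K_n)\ge n/(\log n)^{1+o(1)}$?

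The number of vertices enters the proof through the entropy $H_0$ and the cost of the pins. It would be interesting to know whether $\log n$ can be replaced by $\log d$ in Theorem~\ref{thm:regular}.

\end{document}
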